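\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ulG}{\underline{G}}

\begin{document}
\title[Products of two word values]
{Products of Two Word Values in Finite Quasisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every element of a large finite quasisimple group $G$ is known to be a product
of three values of a given non-trivial word, and only central elements can need
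all three. For groups of large rank we determine exactly which elements do.

Let $w_i$ be the $k_i$th power of a word which is not a proper power. We show
that in large rank the set $w_1(G)w_2(G)$ depends only on $k=\gcd(k_1,k_2)$, and
we describe it explicitly. In particular, $w_1(G)w_2(G)=G$ for all finite
quasisimple groups of large rank if and only if $k$ is square-free.

For almost all words $w_1$, and for every $w_2\ne1$, we prove that
$w_1(G)w_2(G)=G$ for all large $G$, with no restriction on the rank.
\end{abstract}

\maketitle

\section{Introduction}

Waring's problem asks how many $k$th powers are needed to represent each natural
number as a sum. In its group-theoretic version one fixes a word $w\ne1$ in a
free group $F_d$, and asks how many factors from the image $w(G)$ of the word map
$G^d\to G$ are needed to represent each element of $G$. This number is the
\emph{width} of $w$. Larsen, Shalev and Tiep \cite{LST1} proved that
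$w_1(G)w_2(G)=G$ for any two non-trivial words and all sufficiently large finite
simple groups $G$.

For quasisimple groups, the main theorem of \cite{LST2} states that
$w_1(G)w_2(G)w_3(G)=G$ when $|G|$ is large. That paper also shows that two
factors suffice for covers of alternating groups and for certain orthogonal and
symplectic groups of large rank, while for each $k>2$ the word $x^ky^k$ fails to
be surjective on infinitely many groups. Guralnick and Tiep \cite{GT} then proved
that $w_1(G)w_2(G)\supseteq G\setminus Z(G)$ for all large $G$. What remains is
to decide which central elements need a third factor.

We settle this for all words when the rank is large. Every word $w\ne1$ is
uniquely of the form $u^e$, where $e\ge1$ and $u$ is not a proper power; we call
$e$ the \emph{exponent} of $w$. Let $k$ be the greatest common divisor of the
exponents of $w_1$ and $w_2$. Theorem~\ref{main} below gives an explicit
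necessary and sufficient condition for a central element to lie in
$w_1(G)w_2(G)$. It implies that \emph{in large rank, the elements of
$w_1(G)w_2(G)$ are precisely the products of two $k$th powers}.

The condition has a simple consequence. We show in Corollary~\ref{sqfree} that
\emph{$w_1(G)w_2(G)=G$ for all finite quasisimple groups of sufficiently large
rank if and only if $k$ is square-free}. Thus the third factor can be dropped in
large rank whenever one of the two words is not a proper power. Some condition on
the rank is needed here: for odd primes $p$, the word $x^py^p$ is not surjective
on infinitely many groups $\SL_p(q)$, see \cite[Corollary 4.3]{LST2} and its
proof.

The main new tool is Theorem~\ref{wreath}, which produces values of a non-power
word in wreath products, with prescribed cycle lengths and cycle products. Its
proof is elementary. It also answers two questions of Larsen and Shalev
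\cite[Problems 1.4 and 1.10]{LS}: \emph{for $w\ne1$ and $n$ large, $w(\AAA_n)$
contains a cycle of length $n-O_w(1)$, and $|w(\AAA_n)|\ge|\AAA_n|/n$}
(Corollary~\ref{alt}).

In bounded rank our result is partial. Theorem~\ref{all} shows that
\emph{for almost all words $w_1$ and for every $w_2\ne1$, we have
$w_1(G)w_2(G)=G$ for all sufficiently large finite quasisimple groups}. For this
we prove that almost all words have geometrically irreducible generic fibers on
all simple simply connected algebraic groups at once. Larsen \cite{La} proved
the corresponding result for a fixed root system and characteristic, and asked
for the uniform statement. We do not know whether Theorem~\ref{all} holds for
every $w_1$ which is not a proper power; the obstacle is described at the end of
\S6.

Results from \cite{LS} and \cite{LST2} are numbered as in the arXiv versions.

\bigskip

\section{The width in large rank}

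In this section we state the main theorem and reduce it to two propositions,
proved in \S4 and \S5.

We write $\SL^\eps$ for $\SL$ if $\eps=1$ and for $\SU$ if $\eps=-1$, and
likewise $\GL^\eps$. The $\ell$-adic valuation is denoted by $v_\ell$, and the
commutator subgroup of $H$ by $H'$. The \emph{rank} of a finite quasisimple group
is $n$ for a cover of $\AAA_n$, the rank of the underlying algebraic group for a
group of Lie type, and $0$ otherwise. Throughout \S\S2, 4 and 5, we fix
non-trivial words $w_i=u_i^{k_i}$ of exponent $k_i$ ($i=1,2$), and we set
$k=\gcd(k_1,k_2)$.

\begin{thm}\label{main}
There is an integer $n_0$, depending only on $w_1$ and $w_2$, with the following
property. Let $n\ge n_0$, let $q$ be any prime power, and let $G$ be one of
$$\SL_n^\eps(q),\quad \Sp_{2n}(q),\quad \Spin_{2n+1}(q),\quad
\Spin_{2n}^\eps(q).$$
Then $w_1(G)w_2(G)$ contains every non-central element of $G$. A central element
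which acts on the natural module as a scalar of order $m$ lies in $w_1(G)w_2(G)$
if and only if
\begin{equation}\label{crit}
v_\ell(2mk)\le v_\ell\bigl(n(q^2-1)\bigr)\quad
\text{for every prime $\ell$ dividing $m$.}
\end{equation}
\end{thm}

We will use the following known results, for fixed $w_1,w_2\ne1$.
\begin{enumerate}
\item[(A)] $w_1(G)w_2(G)\supseteq G\setminus Z(G)$ for all finite quasisimple $G$
of sufficiently large order \cite[Theorem 1.6]{GT}.
\item[(B)] $w_1(G)w_2(G)=G$ if $n$ is sufficiently large and $G$ is quasisimple
with $G/Z(G)\cong\AAA_n$ or $\Omega_{2n+1}(q)$
\cite[Theorems 3.1 and 3.8]{LST2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Non-central elements are covered by (A), and $\Spin_{2n+1}(q)$, for which $m=1$
always, by (B). For $\SL_n^\eps(q)$ and $\Sp_{2n}(q)$ we apply
Propositions~\ref{suff} and~\ref{nec}, noting that every value of $w_i$ is a
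$k$th power.

Let $G=\Spin_{2n}^\eps(q)$. We may assume that $q$ is odd, since otherwise
$Z(G)=1$. The involution $e$ in the kernel of $G\to\Omega_{2n}^\eps(q)$ lies in a
subgroup $\Spin_{2n-1}(q)$, so $e\in w_1(G)w_2(G)$ by (B). Any central element
$z\ne1,e$ maps to $-1$. If $z\in w_1(G)w_2(G)$, then \eqref{crit} holds by
Proposition~\ref{nec}. Conversely, if \eqref{crit} holds, then one of $z$ and
$ez$ lies in $w_1(G)w_2(G)$ by Proposition~\ref{suff}. Conjugation by a
non-singular vector in the Clifford algebra is an automorphism of $G$ which
interchanges $z$ and $ez$ (see the proof of \cite[Corollary 3.7]{LST2}). Hence
both lie in $w_1(G)w_2(G)$.
\end{proof}

\begin{cor}\label{sqfree}
{\rm (i)} If $G$ is a finite quasisimple group of sufficiently large rank, then
$w_1(G)w_2(G)=\{x^ky^k: x,y\in G\}$.

{\rm (ii)} We have $w_1(G)w_2(G)=G$ for all finite quasisimple groups $G$ of
sufficiently large rank if and only if $k$ is square-free.
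\end{cor}

\begin{proof}
A quasisimple group of large rank is a cover of an alternating group, where (B)
applies, or a quotient of a group in Theorem~\ref{main}. Since \eqref{crit}
depends on the words only through $k$, we get (i).

Suppose that $k$ is square-free. In $\SL_n^\eps(q)$ we have
$m\mid\gcd(n,q-\eps)$, and in the other groups $m\le2$. Moreover, $8\mid q^2-1$
if $m$ is even. So \eqref{crit} always holds. Conversely, suppose that
$\ell^2\mid k$ for a prime $\ell$. If $\ell$ is odd, then \eqref{crit} fails in
$\SL_n(q)$ for $m=\ell$ whenever $v_\ell(n)=v_\ell(q-1)=1$. If $\ell=2$, it fails
for $-1\in\Sp_{2n}(3)$ whenever $n$ is odd.
\end{proof}

\bigskip

\section{Word values in wreath products}

In this section we construct values of a non-power word in $W=H\wr\SSS_N$, where
$H$ is any group and $N\ge2$.

Each cycle of an element of $W$ has a \emph{cycle product} in $H$, defined up to
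conjugacy. We say that a cycle of length $j$ and product $h$ has \emph{type}
$(j,h)$. Elements with the same list of types are conjugate in $W$. An element
lies in $W'$ if and only if its permutation is even and the product of its cycle
products lies in $H'$.

\begin{thm}\label{wreath}
Let $u\ne1$ be a word of length $L$ which is not a proper power, and let $c\ge0$
be an integer. There exists $N_0=N_0(u,c)$ with the following property. Suppose
that every element of $H'$ is a product of $c$ commutators. If $g\in W'$ has a
cycle of length $N-j$, where $N\ge N_0+Lj$, then $g\in u(W')$.
\end{thm}

We build the required permutations edge by edge, using labelled graphs in the
manner of Stallings \cite{St}. A greedy procedure leaves only a bounded number of
unwanted cycles, and these are merged by means of a subgraph prepared in advance.
The last step is in the spirit of the absorbing method for Hamilton cycles
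\cite{RRS}.

We may assume that $u=y_1\cdots y_L$ is cyclically reduced, that $y_1=x_1$, and
that each of $x_1,\ldots,x_d$ occurs in $u$. The letters $y_i$ are indexed modulo
$L$.

A \emph{graph} is a finite directed graph with edges labelled by
$x_1,\ldots,x_d$, in which each vertex has at most one outgoing and at most one
incoming edge of each label. We read $x_t$ by following an edge labelled $x_t$,
and $x_t^{-1}$ by following one backwards. A \emph{slot} is a pair $(v,y)$ such
that the letter $y$ cannot be read at the vertex $v$. There are equally many
slots with letter $x_t$ and with letter $x_t^{-1}$; this is the number of
\emph{missing} edges of label $x_t$. A graph without slots is a $d$-tuple
$\sigma$ of permutations of the vertices.

A \emph{state} is a pair $(v,i)$, where $v$ is a vertex and $i$ is an index
modulo $L$. If reading $y_i$ at $v$ leads along the edge $e$ to $v'$, then
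$(v',i+1)$ is the successor of $(v,i)$, and this step is called the
\emph{crossing} $(e,i)$. So an edge labelled $x_t$ has one crossing for each $i$
with $y_i=x_t^{\pm1}$. The successor map is injective. It partitions the states
into cycles and paths, which we call \emph{closed} and \emph{open strands}.
Strands never backtrack. In a graph without slots, the strands with $jL$ steps
correspond to the $j$-cycles of $u(\sigma)$.

An open strand from $(v,i)$ to $(v',i')$ has two \emph{ends}, at the slots
$(v,y_{i-1}^{-1})$ and $(v',y_{i'})$. There are at most $L$ ends at each slot. We
call a graph \emph{good} if the two ends of each open strand are at different
slots. As $u$ is cyclically reduced, this holds for a strand with no steps. Hence
a graph is good if no open strand visits a vertex twice.

Since $u$ is not a proper power and is not conjugate to $u^{-1}$, the $2L$ cyclic
rotations of $u$ and $u^{-1}$ are distinct. This gives the following fact.
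\begin{enumerate}
\item[$(\star)$] If two strands run along the same path of $L$ edges, in either
direction, then they do so in the same direction and through the same states.
\end{enumerate}

The proof of Theorem~\ref{wreath} rests on two lemmas.

\begin{lem}\label{greedy}
Let $M\ge L^2$, and suppose a good graph has at least $M$ missing edges of each
label. Then we can add edges, creating no new closed strand, until exactly $M$
edges of each label are missing.
\end{lem}

\begin{proof}
Call two slots neighbors if they are the ends of an open strand. Suppose that
more than $M$ edges of label $x_t$ are missing, and fix a slot $a=(v,x_t)$. At
most $L+L(L-1)=L^2$ other slots are within distance $2$ of $a$. So there is a
slot $b=(v',x_t^{-1})$ which is not a neighbor of $a$ and has no common neighbor
with $a$. Add an edge from $v$ to $v'$ with label $x_t$.

This joins each end at $a$ to an end at $b$. No strand had both its ends in
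$\{a,b\}$, so each new strand consists of exactly two old ones. Its ends are at a
neighbor of $a$ and a neighbor of $b$, which are different slots. Thus no closed
strand is created and the graph remains good, so we can repeat the step.
\end{proof}

\begin{lem}\label{plant}
Let $E$ be a non-empty finite set of labelled edges, and fix a cyclic ordering of
the set of all their crossings. There is a good graph $P$ containing $E$ which
has exactly one closed strand $\gamma$, and $\gamma$ makes all these crossings in
the given order.
\end{lem}

\begin{proof}
For each $e\in E$, take the tree $T_e$ consisting of $e$ and all
non-backtracking paths of length $L$ which start at an endpoint of $e$ and avoid
$e$, as in the Cayley tree of $F_d$. These trees are taken to be disjoint. Each
crossing $\omega$ of $e$ extends to a strand segment of $2L+1$ steps, from a leaf
$p(\omega)$ of $T_e$ to a leaf $p'(\omega)$. By $(\star)$, all these leaves are
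distinct.

If $\omega'$ follows $\omega$ in the given order, join $p'(\omega)$ to
$p(\omega')$ by a new path of at least $2L$ edges, which we call an arc. Label it
by a segment of $\cdots uuu\cdots$ which leads from the state at $p'(\omega)$ to
the state at $p(\omega')$. As $u$ is cyclically reduced, we obtain a graph $P$.
The segments and arcs form the required strand $\gamma$.

A strand which visits a vertex twice goes around a circuit, and every circuit of
$P$ contains a whole arc. So the strand runs along $L$ consecutive edges of an
arc, and equals $\gamma$ by $(\star)$. Hence $P$ is good and has no other closed
strand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
Let $g$ have cycles of types $(N-j,h_0)$, $(j_1,h_1),\ldots,(j_r,h_r)$. Since
$u(W')$ is invariant under conjugation by $W$, it suffices to find one element of
$u(W')$ with these types.

\smallskip
1) First we construct the subgraph used for merging cycles. Put $M=2L^2$. Let $D$
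be a set of $M$ edges of each label, and let $\Omega$ be its set of crossings.
Let $E$ consist of a copy $D_\theta$ of $D$ for every $|\Omega|$-cycle
$\theta\in\mathrm{Sym}(\Omega)$, together with edges $e_s,e_s',f_s,f_s'$ of label
$x_1$ for $1\le s\le c$.

Choose a cyclic ordering of the crossings of $E$ which induces $\theta$ on the
crossings of each $D_\theta$, and in which the remaining crossings form a single
interval $I$. In $I$, for $s=1,\ldots,c$ in turn, we list $(e_s,1)$, then
$(f_s,1)$, then all other crossings of $e_s$ and $e'_s$, and then all other
crossings of $f_s$ and $f'_s$. Let $P$ and $\gamma$ be given by
Lemma~\ref{plant}, and let $N_0$ be $M$ plus the number of vertices of $P$.

\smallskip
2) Let $C_i$ be a circuit of $j_iL$ edges labelled by $u^{j_i}$, and let
$\gamma_i$ be the closed strand which reads this label. By $(\star)$, no other
strand of $C_i$ visits a vertex twice. Form a graph on $N$ vertices as the
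disjoint union of $P$, $C_1,\ldots,C_r$ and isolated vertices. It is good, and it
has at least $M$ isolated vertices since $N\ge N_0+Lj$.

Apply Lemma~\ref{greedy}, and then add the last $M$ edges of each label in such a
way that all $d$ permutations are even; this is possible as $M\ge2$. Call the set
of these last edges $D^*$, and identify it with $D$, preserving labels. The
strands which do not cross $D^*$ are exactly $\gamma,\gamma_1,\ldots,\gamma_r$.
Let $\psi\in\mathrm{Sym}(\Omega)$ send each crossing of $D^*$ to the next
crossing of $D^*$ on its strand.

\smallskip
3) Fix an $|\Omega|$-cycle $\theta$. For each edge of $D$, let $a\to b$ and
$a^*\to b^*$ be its copies in $D_\theta$ and $D^*$, and replace them by
$a\to b^*$ and $a^*\to b$. Each permutation is multiplied by $M$ transpositions,
so the new tuple $\sigma$ still consists of even permutations.

The strands $\gamma_1,\ldots,\gamma_r$ are unaffected. A strand which was about
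to make the crossing $\omega$ of $D_\theta$ now continues as if it had made the
crossing $\omega$ of $D^*$, and conversely. It therefore proceeds to the crossing
$\psi(\omega)$ of $D^*$, and from there to the crossing $\theta\psi(\omega)$ of
$D_\theta$. Hence the strands other than the $\gamma_i$ correspond bijectively to
the cycles of $\theta\psi$.

Both $u(\sigma)$ and the permutation of $g$ are even, and the latter has $r+1$
cycles. So $\theta\psi$ has an odd number of cycles. Thus $\theta\psi$ and
$\theta$ have the same sign, and $\psi$ is even. By Gleason's theorem (see
\cite{Be}), every even permutation of $\Omega$ is a product of two
$|\Omega|$-cycles. As $\psi$ does not depend on $\theta$, we can choose $\theta$
so that $\theta\psi$ is a single cycle. Then $u(\sigma)$ has cycle lengths
$N-j,j_1,\ldots,j_r$.

\smallskip
4) Attaching an element of $H$ to each edge lifts $\sigma$ to a tuple
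$(g_1,\ldots,g_d)$ in $W$. The cycle products of $u(g_1,\ldots,g_d)$ are then the
products along the strands, with the element inverted when an edge is crossed
backwards. Attach $h_i$ to the first edge of $C_i$, and $(h_1\cdots h_r)^{-1}$ to
one of the edges of label $x_1$ created in 3). Attach $a_s,a_s^{-1},b_s,b_s^{-1}$
to $e_s,e'_s,f_s,f'_s$ respectively, where $a_s,b_s\in H$ are to be chosen.
Attach $1$ to all other edges. Then every $g_t$ lies in $W'$, and the product
along $\gamma_i$ is $h_i$.

The part of $\gamma$ which makes the crossings in $I$ was not changed in 3). The
crossings of $e_s$ and $e'_s$ together have total exponent $0$ in $a_s$, and
similarly for $b_s$. So the product along the remaining strand is
$$\Bigl(\prod_{s=1}^c a_sb_sa_s^{-1}b_s^{-1}\Bigr)h,$$
where $h$ does not depend on the $a_s$ and $b_s$. Since $u(g_1,\ldots,g_d)$ and
$g$ both lie in $W'$, we have $h_0h^{-1}\in H'$. Hence the $a_s$ and $b_s$ can be
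chosen to make this product equal to $h_0$.
\end{proof}

\begin{cor}\label{alt}
Let $w\ne1$ have exponent $e$, and let $n$ be sufficiently large. Then
$w(\AAA_n)$ contains an $(n-j)$-cycle for some $j<2e$, and
$|w(\AAA_n)|\ge|\AAA_n|/n$.
\end{cor}

\begin{proof}
Write $w=u^e$ and apply Theorem~\ref{wreath} with $H=1$. A permutation whose
cycle lengths are all $1$ modulo $2e$ is even and conjugate to its $e$th power,
so it lies in $w(\AAA_n)$ if it lies in $u(\AAA_n)$. The first claim follows on
taking $n-j\equiv1\pmod{2e}$.

Next choose $0\le f<2e$ with $n-f\equiv2\pmod{2e}$. For $i\equiv1\pmod{2e}$ with
$1<i\le n/(3L)$, the set $w(\AAA_n)$ contains all permutations with $f$ fixed
points and two further cycles of lengths $i$ and $n-f-i$. There are at least
$n!/(n\,i\,f!)$ of these. Summing over $i$ gives at least a positive constant
times $n!\,(\log n)/n$.
\end{proof}

\bigskip

\section{Width 2 results for classical groups}

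In this section we show that \eqref{crit} is sufficient. Here and in \S5, $G$
denotes one of $\SL_n^\eps(q)$, $\Sp_{2n}(q)$ and $\Omega_{2n}^\eps(q)$, and
$z\in G$ is a scalar of order $m>1$. For odd $q$ we define $\delta=\pm1$ by
$q\equiv\delta\pmod4$, so that $v_2(q-\delta)=v_2(q^2-1)-1$.

\begin{prop}\label{suff}
If $n$ is sufficiently large in terms of $w_1$ and $w_2$, and \eqref{crit} holds,
then $z\in w_1(G)w_2(G)$.
\end{prop}

We will find both factors in a wreath product, by means of the next lemma.

\begin{lem}\label{scalar}
Let $H$ be a finite group in which every element of $H'$ is a product of four
commutators. Let $A\le H$ be cyclic and let $z\in A\cap Z(H)$ have order $m$.
Suppose that
\begin{itemize}
\item[(a)] $z^N\in H'$;
\item[(b)] $v_\ell(mk)\le v_\ell(N|A|)$ for every prime $\ell\mid m$;
\item[(c)] if $h\in A$ and $h^k\in H'$, then $hh_1h_2\in H'$ for some
$h_1,h_2\in H$ with $h_1^k=h_2^k=1$.
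\end{itemize}
If $N$ is sufficiently large in terms of $w_1$ and $w_2$, then the element
$\mathbf z=(z,\ldots,z)$ of $W=H\wr\SSS_N$ lies in $w_1(W')w_2(W')$.
\end{lem}

\begin{proof}
1) Let $b=\prod_{\ell\mid m}\ell^{\max(0,\,v_\ell(mk)-v_\ell(|A|))}$. Then
$b\mid k$ because $m$ divides $|A|$, and $b\mid N$ by (b). For each $\ell\mid m$
we have $v_\ell(mk/b)\le v_\ell(|A|)$, so $z=\zeta^{k/b}$ for some $\zeta\in A$.
Choose integers $i_1,i_2$ with $i_1k_1+i_2k_2=k$. Put $s=4k_1k_2$, and write
$$N=bj+bf+2s,\qquad j\equiv1\pmod{2k_1k_2},\qquad 0\le f<2k_1k_2.$$
Finally, set $\alpha_t=\zeta^{i_t(N/b-f)}z^{-s/k_t}$ for $t=1,2$.

We define $x,y\in W$ on four disjoint sets of points, by listing their cycle
types.
$$\begin{array}{c|c|c}
\text{size of the set}& x & y\\ \hline
bj & (bj,\alpha_1) & (bj,\alpha_2)\\
bf & f\text{ cycles }(b,\zeta^{i_1}) & f\text{ cycles }(b,\zeta^{i_2})\\
s & s/k_1\text{ cycles }(k_1,z) & y_0\\
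s & x_0 & s/k_2\text{ cycles }(k_2,z)
\end{array}$$
Here $x_0,y_0\in H\wr\SSS_s$ are elements with $x_0^k=y_0^k=1$, to be chosen
below.

\smallskip
2) We claim that $x^{k_1}$ and $\mathbf zy^{-k_2}$ are conjugate in $W$. The
$a$th power of a cycle of type $(l,h)$ has $e=\gcd(l,a)$ cycles of type
$(l/e,h^{a/e})$, and multiplication by $\mathbf z$ turns type $(l,h)$ into
$(l,z^lh)$. Now $\gcd(bj,k_t)=b$. So on the first set the two elements have $b$
cycles each, of types $(j,\alpha_1^{k_1/b})$ and $(j,z^j\alpha_2^{-k_2/b})$.
These agree, since
$$\alpha_1^{k_1/b}\alpha_2^{k_2/b}=z^{N/b-f-2s/b}=z^j.$$
On the second set they agree because $\zeta^{(i_1k_1+i_2k_2)/b}=z$. On the third
set both elements equal $\mathbf z$, and on the fourth both equal $1$.

\smallskip
3) Next we choose $x_0$ so that $x\in W'$. The cycle products of $x$ on the first
three sets multiply to $h=\zeta^{i_1N/b}$, and $h^k=z^{i_1N}\in H'$ by (a). Take
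$h_1,h_2$ as in (c), and let $x_0$ have two cycles of types $(1,h_1)$ and
$(1,h_2)$, all other cycles being of type $(1,1)$.

The permutation of $x$ is even on the third set, as $s/k_1$ is even. If $b$ is
odd, it is also even on the first two sets. If $b$ is even, then so is $k$, and
if necessary we correct the sign by replacing two cycles $(1,1)$ of $x_0$ by one
cycle $(2,1)$. Thus $x\in W'$. We choose $y_0$ in the same way.

\smallskip
4) Each of $x$ and $y$ has a cycle which omits only $bf+2s$ points, a number
bounded in terms of $k_1$ and $k_2$. By Theorem~\ref{wreath}, $x\in u_1(W')$ and
$y\in u_2(W')$ when $N$ is large. Hence $y^{k_2}\in w_2(W')$, and
$\mathbf zy^{-k_2}\in w_1(W')$ by 2). Their product is $\mathbf z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
In each case we write the natural module as a direct sum of $N$ isomorphic
blocks, orthogonal to each other if there is a form. We take $H$ to be the full
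linear or isometry group of a block. Then $W'\le G$ and $\mathbf z=z$, so it
remains to check the hypotheses of Lemma~\ref{scalar}. Recall that every element
of $\SL_2(q)\cong\SU_2(q)$ is a product of at most four transvections.

\smallskip
1) Let $G=\SL_n^\eps(q)$ with $m$ odd. Take $N=n$ and $H=A=\GL_1^\eps(q)$.
Condition (a) says that $\det z=1$, and (c) holds with $h_1=h^{-1}$ and $h_2=1$.
For $\ell\mid m$ we have $v_\ell(q-\eps)=v_\ell(q^2-1)$, so (b) follows from
\eqref{crit}.

\smallskip
2) Let $G=\SL_n^\eps(q)$ with $m$ even, so that $n$ is even and $q$ is odd. Take
$N=n/2$ and $H=\GL_2^\eps(q)$, and let $A$ be a cyclic maximal torus of order
$q^2-1$. A transvection $t\in H$ is conjugate to $t^2$, hence is a commutator. So
$H'=\SL_2^\eps(q)$, and four commutators suffice. Again (a) says that
$\det z=1$. Since $N|A|=n(q^2-1)/2$, condition (b) is \eqref{crit}. For (c) take
$h_1=\diag(\det h^{-1},1)$ and $h_2=1$, using an orthonormal basis if $\eps=-1$.

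\smallskip
3) Let $G=\Sp_{2n}(q)$, so that $q$ is odd and $z=-1$. Take $N=n$ and
$H=\SL_2(q)$, and let $A$ be cyclic of order $2^{v_2(q-\delta)}$. If $q>3$, every
transvection is a commutator. If $q=3$, then $H'$ is quaternion of order $8$ and
consists of commutators. In both cases $A\le H'$, which gives (a) and (c), while
(b) is \eqref{crit}.

\smallskip
4) Let $G=\Omega_{2n}^\eps(q)$, so that $q$ is odd and $z=-1$. We have $-1\in G$
only if $\eps=\delta^n$ \cite[Proposition 2.5.13]{KL}. Hence the natural module
is an orthogonal sum of $N=n$ planes of type $\delta$. The group
$H=\mathrm O_2^\delta(q)$ is dihedral, and we take its rotation subgroup $A$, of
order $q-\delta$. Then $H'$ is the group of squares in $A$; it consists of
commutators and contains $-1$. This gives (a), and (b) is \eqref{crit}. In (c),
if $k$ is odd then $h\in H'$ and we take $h_1=h_2=1$. If $k$ is even, we write
$h^{-1}$ as a product of two reflections.
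\end{proof}

\bigskip

\section{Lower bounds for the width}

In this section we show that \eqref{crit} is necessary, in any rank. The proof
counts Frobenius orbits of eigenvalues, as does that of
\cite[Theorem 4.5]{LST2}.

\begin{prop}\label{nec}
If $z=x^ky^k$ with $x,y\in G$, then \eqref{crit} holds.
\end{prop}

\begin{proof}
1) Fix a prime $\ell\mid m$, and put $a=v_\ell(m)$ and $s=v_\ell(k)$. As $x^k$
and $y^k$ commute, we may replace $x$, $y$ and $z$ by their $\ell$-parts. These
are semisimple, since $\ell\nmid q$. Let $X$ be the set of eigenvalues $\alpha$
of $x$ for which $\alpha^k$ has order at least $\ell^a$. Let $Y$ be the set of
eigenvalues $\beta$ of $y$ for which $z\beta^{-k}$ has order less than $\ell^a$.

Since $x^k=zy^{-k}$, the natural module over $\overline{\F}_q$ is the direct sum
of the eigenspaces of $x$ indexed by $X$ and the eigenspaces of $y$ indexed by
$Y$. If $\beta\in Y$, then $\beta^k$ has order $\ell^a$. Hence every element of
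$X\cup Y$ has order divisible by $\ell^{a+s}$.

\smallskip
2) Let $G=\SL_n^\eps(q)$. The map $\lambda\mapsto\lambda^{\eps q}$ fixes $z$ and
permutes the eigenvalues of $x$, and those of $y$, preserving multiplicities. So
it preserves $X$ and $Y$. Each of its orbits on these sets has length divisible
by the order $t$ of $\eps q$ modulo $\ell^{a+s}$. Therefore $t\mid n$, that is,
$$a+s\le v_\ell\bigl((\eps q)^n-1\bigr).$$
As $\ell\mid\gcd(n,q-\eps)$, the right side equals $v_\ell(n(q^2-1))$ if $\ell$
is odd, and $v_2(n(q^2-1))-1$ if $\ell=2$. This is \eqref{crit}.

\smallskip
3) In the other cases $z=-1$ and $\ell^a=2$. We may assume $s\ge1$, since
otherwise \eqref{crit} is clear. Now $X$ and $Y$, with their multiplicities, are
preserved by both $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$.
Modulo $2^{s+1}$, the group generated by $q$ and $-1$ is
$\langle\delta q\rangle\times\langle-1\rangle$. It has order $2t$, where $t$ is
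the order of $\delta q$, and all orbit lengths are divisible by $2t$. Hence
$2t\mid2n$, and
$$s+1\le v_2\bigl((\delta q)^n-1\bigr)=v_2\bigl(n(q^2-1)\bigr)-1.\qedhere$$
\end{proof}

\bigskip

\section{Groups of bounded rank}

In this section we remove the restriction on the rank for most words $w_1$.

Let $w\in F_d$ be cyclically reduced. For a reduced word $S$ in
$x_2,\ldots,x_d$, possibly empty, let $\nu_S$ be the number of occurrences of
$x_1Sx_1$ or $x_1^{-1}S^{-1}x_1^{-1}$ in $w$, read cyclically. Let $\nu(w)$ be
the greatest common divisor of all the $\nu_S$. Clearly the exponent of $w$
divides $\nu(w)$.

\begin{thm}\label{all}
{\rm (i)} Let $w_1\in F_d\setminus F_d'$ be cyclically reduced with
$\nu(w_1)=1$, and let $w_2\ne1$. Then $w_1(G)w_2(G)=G$ for all finite quasisimple
groups $G$ of sufficiently large order.

{\rm (ii)} For $d\ge2$, the proportion of cyclically reduced words of length $n$
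which satisfy the hypotheses on $w_1$ tends to $1$ as $n\to\infty$.
\end{thm}

We need three lemmas. Below, $\kappa$ is an algebraically closed field. We use
Borel's theorem \cite{Bo} that non-trivial word maps on connected semisimple
groups are dominant. The first lemma is proved by comparing leading coefficients
of trace polynomials, as in \cite{Ho} and \cite{BK}.

\begin{lem}\label{trace}
If $\nu(w)=1$, then $\kappa[\tr w]$ is integrally closed in $\kappa[\SL_2^d]$.
\end{lem}

\begin{proof}
The integral closure is the coordinate ring of a smooth affine curve. Any two
points of $\SL_2^d$ lie in the image of a morphism from the affine line, so this
curve receives a non-constant morphism from the affine line. It is therefore
rational and has no non-constant units, so it is itself an affine line. Thus the
integral closure is $\kappa[Q]$ for some $Q$, and $\tr w=h(Q)$ for a polynomial
$h$. We must show that $\deg h=1$.

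Take $x_2,\ldots,x_d$ to be generic matrices over $K_0=\kappa(\SL_2^{d-1})$. By
Borel's theorem, no non-trivial word in them is scalar. Let $\mathbf a,\mathbf b$
be vectors with indeterminate entries, let $K=K_0(\mathbf a,\mathbf b)$, and let
$\langle\,,\rangle$ be the standard alternating form. Put
$x_1=g\,\diag(t,t^{-1})\,g'$, where $g\in\SL_2(K)$ has first column $\mathbf a$
and $g'\in\SL_2(K)$ has first row $\langle\mathbf b,\cdot\rangle$. The
coefficients of $t$ in $x_1$ and $x_1^{-1}$ are
$\mathbf a\langle\mathbf b,\cdot\rangle$ and
$-\mathbf b\langle\mathbf a,\cdot\rangle$.

If $x_1^{\pm1}$ occurs $r$ times in $w$, then the coefficient of $t^r$ in $\tr w$
is therefore
$$\pm\prod_S\langle\mathbf b,S\mathbf a\rangle^{\nu_S}$$
times factors of the form $\langle\mathbf a,S\mathbf a\rangle$ and
$\langle\mathbf b,S\mathbf b\rangle$ with $S\ne1$. These factors are non-zero, so
this is the leading coefficient. Up to a constant it is the $(\deg h)$th power of
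the leading coefficient of $Q\in K[t,t^{-1}]$. The bilinear forms
$\langle\mathbf b,S\mathbf a\rangle$ are non-degenerate, hence irreducible in
$K_0[\mathbf a,\mathbf b]$, and no two are proportional. So $\deg h$ divides
every $\nu_S$.
\end{proof}

\begin{lem}\label{levi}
Let $w\in F_d\setminus F_d'$, and suppose that $\kappa[\tr w]$ is integrally
closed in $\kappa[\SL_2^d]$. Then for every simple simply connected group $\ulG$
over $\kappa$, the generic fiber of $w\colon\ulG^d\to\ulG$ is geometrically
irreducible.
\end{lem}

\begin{proof}
1) Let $T$ be a maximal torus and $R$ the ring of class functions on $\ulG$.
Restriction identifies $R$ with the ring of Weyl group invariants in $\kappa[T]$.
Embed $R$ in $\kappa[\ulG^d]$ via $w$, and let $B$ be its integral closure there.
Since $\ulG$ is connected, the elements of $B$ are invariant under simultaneous
conjugation.

Let $a_1,\ldots,a_d$ be the exponent sums of $w$, and let $a\ge1$ be their
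greatest common divisor. On $T^d$ we have $w=\tau^a$, where
$\tau=\prod t_i^{a_i/a}$ is the first coordinate of a decomposition
$T^d\cong T\times T^{d-1}$. Any $b\in B$ takes finitely many values on each fiber
of $\tau$, so $b|_{T^d}=\bar b(\tau)$ for a Weyl group invariant
$\bar b\in\kappa[T]$. The homomorphism $b\mapsto\bar b$ is injective on $R$, and
hence on the integral extension $B$, which is a domain.

\smallskip
2) Let $\alpha$ be a simple root and $\phi\colon\SL_2\to\ulG$ the corresponding
homomorphism. The torus $T_\alpha=(\ker\alpha)^\circ$ commutes with the image of
$\phi$. For fixed $s_1,\ldots,s_d\in T_\alpha$, the function
$b(s_1\phi(g_1),\ldots,s_d\phi(g_d))$ on $\SL_2^d$ is integral over
$\kappa[\tr w]$. By hypothesis it is a polynomial in $\tr w$.

Taking the $g_i$ diagonal, we see that for each $s\in T_\alpha$ the value
$\bar b(s\,\alpha^\vee(\lambda))$ depends only on $\lambda^a+\lambda^{-a}$. So
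$\bar b$ is invariant under translation by $\alpha^\vee(\xi)$ whenever $\xi^a=1$.
The simple coroots form a basis of the cocharacter lattice, so these elements
generate the $a$-torsion subgroup of $T(\kappa)$.

Write $a=a'a''$, where $a''$ is the largest power of the characteristic dividing
$a$ (and $a''=1$ in characteristic $0$). Then $\bar b$ is a function of
$\tau^{a'}$, and $\bar b^{a''}$ is a Weyl group invariant function of $\tau^a$.
By the injectivity in 1), $b^{a''}\in R$.

\smallskip
3) As $\ulG^d$ is normal, the fraction field of $B$ is the algebraic closure of
that of $R$ in $\kappa(\ulG^d)$. By 2) this extension is purely inseparable, so
$\ulG^d\to\mathrm{Spec}\,R$ has geometrically irreducible generic fiber. Thus,
for $t$ in a dense open set of regular elements of $T$, the inverse image $Z$
under $w$ of the conjugacy class of $t$ is irreducible.

The centralizer of $t$ is $T$, which is connected and so stabilizes each
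irreducible component $Y$ of $w^{-1}(t)$. The union of the conjugates of $Y$ is
then closed in $Z$ and meets $w^{-1}(t)$ exactly in $Y$. These finitely many
closed sets cover $Z$, so there is only one component. Hence the fibers of $w$
over a dense open subset of $\ulG$ are irreducible, and the lemma follows.
\end{proof}

The last lemma is a standard use of the Lang--Weil estimate; compare
\cite[\S3]{LS} and \cite[\S2]{LST3}.

\begin{lem}\label{lw}
Suppose that $w_1$ has geometrically irreducible generic fiber on every simple
simply connected algebraic group, and let $w_2\ne1$. For each $r$, we have
$w_1(G)w_2(G)=G$ for all sufficiently large finite quasisimple groups $G$ of rank
at most $r$.
\end{lem}

\begin{proof}
Large Suzuki and Ree groups have trivial Schur multiplier and are covered by (A).
By the classification, we may thus assume $G=\ulG(\F_q)$, with $\ulG$ simple and
simply connected of rank at most $r$. For $g\in G$, consider the closed
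subscheme $X$ defined by $w_1(\mathbf x)=g\,w_2(\mathbf y)^{-1}$.

The projection of $X$ to the $\mathbf y$-space is the base change of $w_1$ along
a dominant morphism, so its generic fiber is geometrically irreducible. Hence
exactly one geometric component of $X$ dominates the $\mathbf y$-space, and this
component is defined over $\F_q$. Its degree and ambient dimension are bounded in
terms of $r$, $w_1$ and $w_2$. By the Lang--Weil estimate \cite{LW}, it has an
$\F_q$-point when $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
(i) The word $w_1$ has exponent $1$, so groups of large rank are covered by
Corollary~\ref{sqfree}. The other groups are covered by Lemmas~\ref{trace},
\ref{levi} and~\ref{lw}.

(ii) Put $J=\lfloor\sqrt{\log n}\rfloor$. In a uniformly random reduced word,
conditionally on any initial segment, a given reduced word of length at most
$J+2$ begins in one of the next two positions with probability at least
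$(2d)^{-J-3}=n^{-o(1)}$. So with probability $1-o(1)$, each word $x_1x_2^ax_1$
with $1\le a\le J$ occurs at least $J$ times. The same holds for a random
cyclically reduced word $w$, since at least half of all reduced words are
cyclically reduced.

Changing the sign of $a\ne0$ in an occurrence of $(x_1x_2^ax_1)^{\pm1}$ gives
another cyclically reduced word of length $n$. Condition on the class of $w$
under these changes, so that the signs are independent and uniform. By the
previous paragraph, we may assume that $M_a=\nu_{x_2^a}+\nu_{x_2^{-a}}$, which is
constant on the class, is at least $J$ for $1\le a\le J$.

Now $\nu(w)$ divides $M_1$, which has at most $\log_2n$ prime factors. For each
of them, say $\ell$, the $J$ events $\ell\mid\nu_{x_2^a}$ are independent, and
each has probability at most $1/2$. So $\nu(w)\ne1$ with probability at most
$2^{-J}\log_2n=o(1)$. Finally, once the signs with $|a|>1$ are fixed, the
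exponent sum of $x_2$ is a constant plus a sum of $M_1\ge J$ independent signs.
It vanishes with probability $O(J^{-1/2})$.
\end{proof}

Part (ii) also holds for a random walk of length $n$ in $F_d$. Indeed, its cyclic
reduction is uniformly distributed given its length, and this length tends to
infinity in probability. Together with Lemmas~\ref{trace} and~\ref{levi}, this
answers the question from \cite{La} mentioned in the introduction.

We have not proved Theorem~\ref{all}(i) for every non-power word $w_1$. By
Corollary~\ref{sqfree}, only finitely many root systems remain for each pair of
words. By Lemma~\ref{lw} and \cite[Theorem 2]{LST3}, these would be settled if
every non-power word were almost uniform on finite simple groups of bounded rank.
Whether this is so is a question attributed to Larsen and Shalev in
\cite[Question 4.1]{BK}, and to our knowledge it is open even for $\SL_2$.

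Some part of that question cannot be avoided. Suppose that a non-power word $w$
satisfied $\tr w=Q^4-4Q^2+2$ for some $Q\in\F_3[\SL_2^d]$, and let $q$ be an odd
power of $3$. The eigenvalues of the elements of $w(\SL_2(q))$ would then be
fourth powers of $(q\pm1)$th roots of unity, and so would have odd order. Hence
$-1$ would not be a product of two values of $w$.

\begin{thebibliography}{LST3}

\bibitem[BK]{BK} T. Bandman and B. Kunyavski\u\i, Criteria for equidistribution
of solutions of word equations on $\SL(2)$, \emph{J. Algebra} \textbf{382}
(2013), 282--302.

\bibitem[Be]{Be} E. Bertram, Even permutations as a product of two conjugate
cycles, \emph{J. Combin. Theory Ser. A} \textbf{12} (1972), 368--380.

\bibitem[Bo]{Bo} A. Borel, On free subgroups of semisimple groups,
\emph{Enseign. Math.} \textbf{29} (1983), 151--164.

\bibitem[GT]{GT} R. M. Guralnick and P. H. Tiep, Effective results on the Waring
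problem for finite simple groups, \emph{Amer. J. Math.} \textbf{137} (2015),
1401--1430; arXiv:1302.0333.

\bibitem[Ho]{Ho} R. D. Horowitz, Characters of free groups represented in the
two-dimensional special linear group, \emph{Comm. Pure Appl. Math.} \textbf{25}
(1972), 635--649.

\bibitem[KL]{KL} P. B. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure
of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LW]{LW} S. Lang and A. Weil, Number of points of varieties in finite
fields, \emph{Amer. J. Math.} \textbf{76} (1954), 819--827.

\bibitem[La]{La} M. Larsen, Most words are geometrically almost uniform,
\emph{Algebra Number Theory} \textbf{14} (2020), 2185--2196.

\bibitem[LS]{LS} M. Larsen and A. Shalev, Word maps and Waring type problems,
\emph{J. Amer. Math. Soc.} \textbf{22} (2009), 437--466; arXiv:math/0701334.

\bibitem[LST1]{LST1} M. Larsen, A. Shalev and P. H. Tiep, The Waring problem for
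finite simple groups, \emph{Ann. of Math.} \textbf{174} (2011), 1885--1950.

\bibitem[LST2]{LST2} M. Larsen, A. Shalev and P. H. Tiep, Waring problem for
finite quasisimple groups, \emph{Int. Math. Res. Not.} (2013), 2323--2348;
arXiv:1107.3341.

\bibitem[LST3]{LST3} M. Larsen, A. Shalev and P. H. Tiep, Probabilistic Waring
problems for finite simple groups, \emph{Ann. of Math.} \textbf{190} (2019),
561--608.

\bibitem[RRS]{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type
theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15}
(2006), 229--251.

\bibitem[St]{St} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.}
\textbf{71} (1983), 551--565.

\end{thebibliography}
\end{document}
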